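\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theoremN}{Theorem}
\newtheorem*{propositionN}{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand\bR{{\mathbb R}}
\newcommand\cC{{\mathcal C}}
\newcommand\cM{{\mathcal M}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{Prob}

\title{On couplings for isometric quantum actions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let a compact quantum group act (D)-isometrically on a compact metric space $(X,d)$. A theorem of A.~Chirvasitu says that every state of the quantum group moves two points $x,y$ to probability measures that can be coupled at distance exactly $d(x,y)$. Such actions therefore contract Lipschitz constants and all Wasserstein distances.

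We give a short proof that uses only continuous functions and stays inside the given $C^*$-algebra. The triangle inequality and the operator monotonicity of the logarithm yield one operator inequality, and separating a point from a convex set then yields the coupling.
\end{abstract}

\tableofcontents

\section*{Introduction}

Compact quantum groups, in the sense of Woronowicz \cite{Wor87}, can act on ordinary spaces in ways that no group does. Wang \cite{Wan98} found that this happens already for finite sets. When the space carries a metric, there are two established ways of asking that the action respect it.

The first is an identity, the quantum form of $d(xg,y)=d(x,yg^{-1})$. It is due to Banica \cite{Ban05} for finite spaces and to Goswami \cite{Gos15} for compact ones, and is known as condition (D). The second, condition (Lip), comes from work of Li \cite{Li09} and of Quaegebeur and Sabbe \cite{QuaSab12}. It asks that averaging a function against a state of the quantum group never increase its Lipschitz constant. The two agree on finite spaces \cite{QuaSab12}, and Goswami asked how they compare in general.

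Chirvasitu showed that (D) always implies (Lip), as well as its analogues (Lip$_p$) for the Wasserstein $p$-distances. These implications follow from the main result of his paper, \cite[Theorem 3.1]{Chi15}. In the statement, $x\triangleleft\psi$ is the probability measure to which a state $\psi$ moves a point $x$.

\begin{theoremN}
For a (D)-isometric action on a compact metric space $(X,d)$, any points $x,y\in X$ and any state $\psi$, the measures $x\triangleleft\psi$ and $y\triangleleft\psi$ have a coupling supported on the pairs at distance $d(x,y)$.
\end{theoremN}

The only earlier proof we know of is the original one, modeled on the finite case in \cite{QuaSab12}. It extends the action and the antipode to von Neumann algebras, so as to attach a projection to each point and Borel set. It then proves orthogonality relations between these projections by partitioning sets into small pieces, and passes to a weak$^*$ limit to verify a marriage condition. The coupling finally comes from a measure-theoretic Hall theorem, a form of Strassen's theorem \cite{Str65}, whose proof in \cite{Chi15} uses the measurability of analytic sets.

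Our proof needs no von Neumann algebras, projections or marriage theorem. We view the action as a family of homomorphisms $\rho_x:\cC(X)\to A$ into the $C^*$-algebra of the quantum group, and prove the following by a direct computation.

\begin{propositionN}
For a (D)-isometric action, points $x,y\in X$ and real continuous functions $f,g$,
\[
 f(s)-g(t)\le |d(s,t)-d(x,y)|\ \text{ for all }s,t\in X
 \quad\Longrightarrow\quad \rho_x(f)\le\rho_y(g).
\]
\end{propositionN}

The theorem is then one application of Hahn--Banach away.

Several ingredients are borrowed. From \cite[Lemmas 3.4 and 3.6]{Chi15} we keep the observations that (D) passes to functions of the distance, and that it lets one compare $\rho_x$ with $\rho_y$ through a third point. Approximating a maximum of operators by a sum of high powers is familiar from Kato \cite{Kat79} and Akemann and Weaver \cite{AkeWea96}, in connection with Olson's spectral order \cite{Ols71}. The separation argument is the usual one behind Kantorovich duality and Strassen's theorem \cite{Str65,Vil09}, and Hahn--Banach also underlies the Hall theorem of \cite{Chi15}. What is new here is the inequality above, with its proof by summing exponentials. No result from the works just listed is assumed.

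Section~\ref{se.prel} fixes notation. The operator inequality is proved in Section~\ref{se.ineq}, and Section~\ref{se.main} deduces the theorem and the implications between the isometry conditions.

\section{Preliminaries}\label{se.prel}

Algebras and homomorphisms are unital, $\otimes$ is the minimal $C^*$ tensor product, and $S(A)$ is the state space of $A$. For a compact metric space $X$ we write $\cC(X)$ and $\cC_\bR(X)$ for the complex and real continuous functions. The probability measures form a weak$^*$ compact convex set $\pr(X)$, in which points of $X$ sit as Dirac measures.

We use two textbook facts about $C^*$-algebras. First, $*$-homomorphisms preserve order and commute with continuous functional calculus. Second, for positive invertible elements $a,b$,
\begin{equation}\label{eq.log}
 a\le b\quad\Longrightarrow\quad \log a\le\log b.
\end{equation}
Indeed, inversion reverses order and $\log a=\int_0^\infty\big((1+t)^{-1}-(a+t)^{-1}\big)\,\mathrm{d}t$.

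\subsection{Quantum groups and actions}

A \emph{compact quantum group} is a $C^*$-algebra $A$ with a coassociative $*$-homomorphism $\Delta:A\to A\otimes A$ for which $(A\otimes1)\Delta(A)$ and $(1\otimes A)\Delta(A)$ have dense span. An \emph{action} on $X$ is a $*$-homomorphism $\rho:\cC(X)\to\cC(X)\otimes A$ for which $(\rho\otimes\id)\rho=(\id\otimes\Delta)\rho$ and $(1\otimes A)\rho(\cC(X))$ has dense span.

Evaluating the first tensor factor at $x\in X$ gives a $*$-homomorphism
\[
 \rho_x:\cC(X)\to A,\qquad \rho_x(f)=\rho(f)(x).
\]
A state $\psi\in S(A)$ acts on functions and on probability measures by
\[
 \psi\triangleright f=(\id\otimes\psi)\rho(f),\qquad
 (\mu\triangleleft\psi)(f)=\mu(\psi\triangleright f).
\]
In particular, $x\triangleleft\psi=\psi\circ\rho_x$.

As in \cite{Chi15}, the antipode $\kappa$ is taken to be defined on all of $A$, so that condition (D) makes sense. All we need to know about $\kappa:A\to A$ is that it is linear, unital and $*$-preserving, and that it reverses products.

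\subsection{Actions on metric spaces}

From now on $\rho$ is an action of $A$ on a compact metric space $(X,d)$. Put $d_x=d(x,\cdot)$, and let $L(f)\in[0,\infty]$ be the Lipschitz constant of $f\in\cC(X)$.

\begin{definition}
The action satisfies \emph{condition (D)}, or is \emph{(D)-isometric}, if
\begin{equation}\label{eq.D}
 \rho_x(d_z)=\kappa\rho_z(d_x)\quad\text{for all }x,z\in X.
\end{equation}
It satisfies \emph{condition (Lip)} if $L(\psi\triangleright f)\le L(f)$ for all $f\in\cC(X)$ and $\psi\in S(A)$.
\end{definition}

\subsection{Wasserstein distances}

Write $\pi_1,\pi_2$ for the marginals of $\pi\in\pr(X\times X)$. The \emph{couplings} of $\mu,\nu\in\pr(X)$ are the members of the compact set $\Pi(\mu,\nu)=\{\pi\mid\pi_1=\mu,\ \pi_2=\nu\}$. For $p\ge1$ the \emph{Wasserstein distance} is
\[
 W_p(\mu,\nu)=\min_{\pi\in\Pi(\mu,\nu)}\pi(d^p)^{1/p}.
\]

\begin{definition}
The action satisfies \emph{condition (Lip$_p$)} if $W_p(\mu\triangleleft\psi,\nu\triangleleft\psi)\le W_p(\mu,\nu)$ for all $\mu,\nu\in\pr(X)$ and $\psi\in S(A)$.
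\end{definition}

It is enough to test this on points, as shown by Kantorovich duality in \cite[Proposition 1.14]{Chi15}. We need that fact only for Corollary~\ref{cor.main}, and include a direct argument.

\begin{lemma}\label{le.points}
If $W_p(x\triangleleft\psi,y\triangleleft\psi)\le d(x,y)$ for all $x,y\in X$ and $\psi\in S(A)$, then (Lip$_p$) holds.
\end{lemma}
\begin{proof}
Fix $\psi$. The pairs $(\gamma,\pi)$ of probability measures on $X\times X$ with
\[
 \pi\in\Pi(\gamma_1\triangleleft\psi,\gamma_2\triangleleft\psi)
 \quad\text{and}\quad \pi(d^p)\le\gamma(d^p)
\]
form a compact convex set. Its projection to the $\gamma$ coordinate is compact and convex, and by hypothesis contains all Dirac measures. So every $\gamma$ occurs, including one that realizes $W_p(\mu,\nu)$.
\end{proof}

\section{An operator inequality}\label{se.ineq}

Condition (D) enters the proof of the theorem only through the next result.

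\begin{proposition}\label{pr.key}
Let $\rho$ be (D)-isometric, let $x,y\in X$, and put $r=d(x,y)$. If $f,g\in\cC_\bR(X)$ satisfy
\begin{equation}\label{eq.fg}
 f(s)-g(t)\le|d(s,t)-r|\quad\text{for all }s,t\in X,
\end{equation}
then $\rho_x(f)\le\rho_y(g)$.
\end{proposition}
\begin{proof}
Let $z\in X$. Since $\cC(X)$ is commutative, $\kappa\rho_z$ is a $*$-homomorphism. So it preserves order, and functional calculus applied to \eqref{eq.D} gives $\rho_w(h\circ d_z)=\kappa\rho_z(h\circ d_w)$ for all $w\in X$ and all continuous $h:\bR\to\bR$. The triangle inequality gives $d_x\ge|d_y-r|$. Hence, for every $n\ge1$,
\begin{equation}\label{eq.chain}
\begin{aligned}
 \rho_x\big(e^{n(f(z)-d_z)}\big)
 &=\kappa\rho_z\big(e^{n(f(z)-d_x)}\big)\\
 &\le\kappa\rho_z\big(e^{n(f(z)-|d_y-r|)}\big)
 =\rho_y\big(e^{n(f(z)-|d_z-r|)}\big)
 \le\rho_y\big(e^{ng}\big),
\end{aligned}
\end{equation}
where the last step is \eqref{eq.fg} with $s=z$.

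Fix $\varepsilon>0$. The open set on which $f-\varepsilon<f(z)-d_z$ contains $z$, so finitely many of these sets, say those of $z_1,\dots,z_N$, cover $X$. Then $e^{n(f-\varepsilon)}\le\sum_{i=1}^N e^{n(f(z_i)-d_{z_i})}$ for every $n$. Applying $\rho_x$ and using \eqref{eq.chain}, we obtain
\[
 e^{n(\rho_x(f)-\varepsilon)}\le N e^{n\rho_y(g)}.
\]
By \eqref{eq.log}, it follows that $\rho_x(f)-\varepsilon\le\rho_y(g)+\frac1n\log N$. Let $n\to\infty$, and then $\varepsilon\to0$.
\end{proof}

\begin{remark}
The exponentials serve to replace a maximum by a sum. Without them the same computation gives $\rho_x(f(z)-d_z)\le\rho_y(g)$ for each $z$, but an upper bound for commuting operators need not dominate their maximum. For example,
$\left(\begin{smallmatrix}2&\sqrt2\\ \sqrt2&2\end{smallmatrix}\right)$
dominates $\mathrm{diag}(1,0)$ and $\mathrm{diag}(0,1)$, but not the identity.
\end{remark}

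\section{Main results}\label{se.main}

Here is the precise form of the theorem from the Introduction.

\begin{theorem}[{\cite[Theorem 3.1]{Chi15}}]\label{th.main}
Let $\rho$ be a (D)-isometric action of a compact quantum group $A$ on a compact metric space $(X,d)$. For all $x,y\in X$ and $\psi\in S(A)$, some $\pi\in\Pi(x\triangleleft\psi,y\triangleleft\psi)$ is supported on
\[
 \{(s,t)\in X\times X\mid d(s,t)=d(x,y)\}.
\]
\end{theorem}

We first explain how it orders the isometry conditions, as in \cite[Corollary 3.2]{Chi15}.

\begin{corollary}\label{cor.main}
For $p\ge q\ge1$ we have (D) $\Rightarrow$ (Lip$_p$) $\Rightarrow$ (Lip$_q$) $\Rightarrow$ (Lip).
\end{corollary}
\begin{proof}
The coupling in Theorem~\ref{th.main} has $\pi(d^p)=d(x,y)^p$, and $W_q\le W_p$ by H\"older's inequality. So the first two implications follow from Lemma~\ref{le.points}. For the third, integrating $f(s)-f(t)$ against an optimal coupling shows that, for Lipschitz $f$,
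\[
 |(\psi\triangleright f)(x)-(\psi\triangleright f)(y)|
 \le L(f)\,W_1(x\triangleleft\psi,y\triangleleft\psi)\le L(f)\,d(x,y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.main}]
Put $\mu=\psi\circ\rho_x$, $\nu=\psi\circ\rho_y$ and $c(s,t)=|d(s,t)-d(x,y)|$. Since $c$ is continuous and non-negative, it suffices to find $\pi\in\Pi(\mu,\nu)$ with $\pi(c)=0$. That is, we want $(\mu,\nu,0)$ to lie in the compact convex set
\[
 K=\{(\pi_1,\pi_2,\pi(c))\mid\pi\in\pr(X\times X)\}\subset\cM\times\cM\times\bR,
\]
where $\cM$ is the dual of $\cC_\bR(X)$ with its weak$^*$ topology.

Suppose it does not. By Hahn--Banach separation there are $f,g\in\cC_\bR(X)$ and $\lambda\in\bR$ such that
\[
 \max_{\pi\in\pr(X\times X)}\big(\pi_1(f)-\pi_2(g)-\lambda\pi(c)\big)<\mu(f)-\nu(g).
\]
Adding a constant to $f$ shifts both sides equally, so we may assume that the left side is $0$. Taking Dirac measures for $\pi$, we get
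\[
 f(s)-g(t)\le\lambda c(s,t)\ \text{ for all }s,t\in X,
 \qquad\text{while}\qquad \mu(f)>\nu(g).
\]
Both statements remain true if $\lambda$ is increased, so we may assume $\lambda>0$. Proposition~\ref{pr.key}, applied to $f/\lambda$ and $g/\lambda$, now gives $\rho_x(f)\le\rho_y(g)$. Applying $\psi$ yields $\mu(f)\le\nu(g)$, a contradiction.
\end{proof}

\begin{remark}
The Haar state plays no part, and $A$ is never replaced by its reduced version. The proof thus treats all states of $A$ at once, whether or not $A$ is reduced. Faithfulness of the action, a standing assumption in \cite{Chi15}, is not used either once $\kappa$ is given.
\end{remark}

\end{document}
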